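# How unstable must an obviously strategy-proof matching mechanism be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashlagi and Gonczarowski proved that, for suitable priorities, every obviously strategy-proof (OSP) matching mechanism leaves a blocking pair on some input. We raise one blocking pair to the largest possible order: with $n$ agents per side, every deterministic OSP mechanism can be forced to leave $\Omega(n^2)$ blocking pairs. Randomized OSP mechanisms can be forced to leave $\Omega(n^{5/3})$ in expectation, and we construct one that leaves $O(n^{7/4}\log n)$ for arbitrary priorities and preferences. In school choice with a fixed number $d\ge 9$ of schools, we determine both rates: $\Theta(n^2)$ without randomization and $\Theta(n^{5/3})$ with it. For all $9\le d\le n$, the optimal expected number of disjoint blocking pairs is $d^{1/3}n^{2/3}$, up to a logarithmic factor.

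## 1. Model and results

### 1.1 Model

There are $n$ students and at most $d\le n$ schools. School $w$ has $\kappa_w\ge1$ seats, and there are at most $n$ seats in total. Each school has a public priority list, and each student has a private preference list. A list strictly ranks the acceptable partners. It is *complete* if all partners are acceptable.

A *matching* assigns some students to distinct seats, respecting acceptability on both sides. We write $\varnothing$ for being unassigned. The *one-to-one market* has $n$ schools with one seat each, and there we also say men and women.

A student $m$ and a seat at school $w$ form a *blocking pair* if:

- $m$ prefers $w$ to his assignment;
- $w$ finds $m$ acceptable; and
- the seat is vacant or held by a student of lower priority.

Let $\mathrm{bp}$ be the number of blocking pairs, and let $\mathrm{dp}$ be the maximum number of pairwise disjoint blocking pairs. By König's theorem, $\mathrm{dp}$ is also the least number of students and seats that meet every blocking pair. In particular,
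$$\mathrm{bp}\le n\cdot \mathrm{dp}\le n^2 .$$

We use the definition of a mechanism from [AG]. A *deterministic mechanism* is a finite rooted tree whose leaves are labelled by matchings. At each internal node one student moves. The outgoing edges partition the lists consistent with his earlier moves. The mechanism may depend on the priorities and capacities.

The mechanism is *OSP* [Li] if the following holds. Whenever profiles $p,p'$ pass through a node of student $m$, and $p_m,p'_m$ take different edges there, $m$'s outcome at $p$ is at least as good under $p_m$ as his outcome at $p'$. This implies strategy-proofness.

A *randomized OSP mechanism* is a probability distribution over deterministic ones. As noted in [AG], fixing the chance moves and making all moves public preserves OSP. Our lower bounds therefore also cover Li's general definition.

### 1.2 Previous results

Ashlagi and Gonczarowski [AG, Theorem 3] showed that, with at least three agents per side, there are priorities for which no OSP mechanism is stable. They also showed that random priorities have this property with high probability [AG, Corollary 1]. The strongest subsequent result is that of Thomas [T]. He characterized the complete one-to-one priorities that admit a stable OSP mechanism as the "limited cyclic" ones.

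These theorems concern exact stability. They leave open whether an OSP mechanism can always be nearly stable. Instability has been quantified in other settings: under strategy-proofness for both sides [S], under group strategy-proofness [G], among serial dictatorships [F], and for online arrivals with unknown priorities [B+]. For OSP mechanisms with one strategic side, I know of no earlier superlinear lower bound on $\mathrm{bp}$, and of no $o(n^2)$ upper bound valid for all priorities and preferences.

### 1.3 New results

Throughout, $c,C>0$ are absolute constants and $n$ is sufficiently large.

**Theorem 1 (one-to-one markets).**

**(a)** There are complete priorities for which every deterministic OSP mechanism has $\mathrm{bp}\ge cn^2$ on some profile of complete lists.

**(b)** For the same priorities, every randomized OSP mechanism has $\mathbb E\,\mathrm{bp}\ge cn^{5/3}$ on some profile of complete lists.

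**(c)** For all priorities, some randomized OSP mechanism has $\mathbb E\,\mathrm{bp}\le Cn^{7/4}\log n$ on every profile.

**(d)** Suppose the priorities are independent, uniformly random complete lists. With probability at least $1-e^{-cn}$, every randomized OSP mechanism has $\mathbb E\,\mathrm{dp}\ge cn$ on some profile.

Parts (a) and (d) strengthen the two impossibility results of [AG] to bounds of optimal order. By contrast, deferred acceptance is strategy-proof and has no blocking pairs.

Define the *optimal guarantee* for a measure of instability as
$$\max_{\text{markets}}\ \min_{\text{OSP mechanisms}}\ \max_{\text{profiles}}\ \mathbb E[\text{measure}],$$
where the markets have $n$ students and at most $d$ schools.

**Theorem 2 (school choice).**

**(a)** For every fixed $d\ge9$, the optimal guarantee for $\mathrm{bp}$ is $\Theta(n^2)$ for deterministic mechanisms and $\Theta(n^{5/3})$ for randomized mechanisms.

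**(b)** For all $9\le d\le n$, the optimal randomized guarantee for $\mathrm{dp}$ lies between
$$c\,d^{1/3}n^{2/3}\qquad\text{and}\qquad C\,d^{1/3}n^{2/3}\min\{d,\log n\}.$$

The lower bounds use two submarkets, one of which is slightly overcrowded. Near-stability forces almost everyone in the crowded submarket to do badly, and almost everyone in the other to do well. An OSP mechanism cannot learn which submarket a student wants without making a commitment about his outcome. It must therefore make many commitments before it knows which submarket is crowded.

## 2. Lower bounds

### 2.1 The gadget

A *$k$-gadget* in a market consists of:

- $8k$ *active* students, in four classes $A_i$ ($i\in\mathbb Z_4$) of size $2k$;
- eight blocks $X^a_j$ ($a\in\{1,2\}$, $j\in\mathbb Z_4$) of $k$ seats each;
- one block $O$ of $9k$ seats.

The blocks are disjoint, and each is a union of schools. Put $X^a=\bigcup_jX^a_j$. The *level* of a student in $A_i$ and a school in $X^a_j$ is $(j-i)\bmod 4\in\{0,1,2,3\}$.

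Every school in the gadget must find all active students acceptable. Every school in $X^1\cup X^2$ must rank active students of higher level above those of lower level.

The remaining students are *outsiders*. Their lists are *admissible* if no outsider lists a gadget school at which he outranks an active student.

For an active student $m$, let $G^a_m$ be the set of schools in $X^a$ at level 0 or 1. Fix three lists for him, breaking ties arbitrarily.

- For $a=1,2$, the list $p^a_m$ ranks $X^a$ by increasing level, then $O$, then $X^{3-a}$. It ends with any fixed, possibly empty, list of other schools.
- The list $p^3_m$ ranks $G^1_m$, then $G^2_m$, then all other schools.

In our hard profiles, each active student has a *type* $a\in\{1,2\}$ and the list $p^a_m$. The third list is used only in incentive constraints. A student of type $a$ is *happy* if he is assigned to a school in $G^a_m$. Let $B$ count the blocking pairs between active students and gadget seats.

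Define a distribution $\mathcal D_k$ on types as follows. Put $\delta=k^{-1/3}$ and choose $\sigma\in\{1,2\}$ uniformly. Then give each active student type $\sigma$ independently with probability $(1+\delta)/2$, and type $3-\sigma$ otherwise.

**Proposition 3.** There are constants $c_0>0$ and $k_0$ with the following property. Fix a market containing a $k$-gadget with $k\ge k_0$, admissible outsider lists, and a deterministic OSP mechanism. Then:

1. some assignment of types gives $B\ge c_0k^2$;
2. under $\mathcal D_k$, we have $\mathbb E B\ge c_0k^{5/3}$.

### 2.2 Learning a type requires a commitment

The next lemma is in the spirit of the "clinch or pass" structure of OSP games found by Pycia and Troyan [PT]. We prove it directly.

**Lemma 4.** Suppose an active student $m$ moves at a node $h$. Suppose his three lists are all consistent with his earlier moves, but do not all take the same edge at $h$. Then there is $a\in\{1,2\}$ such that, over all profiles through $h$ in which $m$ has list $p^a_m$, he is either always happy or never happy.

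*Proof.* Drop the subscript $m$. For $a=1,2,3$, let $\Omega_a$ be the set of $m$'s outcomes over profiles through $h$ in which he has list $p^a$. If the lemma fails, then for both $a=1,2$ the set $\Omega_a$ meets $G^a$ and also its complement.

We claim that $\Omega_3\subseteq G^1$. At $h$, the list $p^3$ diverges from $p^1$ or from $p^2$.

If it diverges from $p^1$, the claim follows from OSP for the true list $p^3$, because $\Omega_1$ meets $G^1$.

If it diverges from $p^2$, then OSP for $p^3$ gives $\Omega_3\subseteq G^1\cup G^2$, because $\Omega_2$ meets $G^2$. Moreover, $G^2$ is an initial segment of $p^2$ and $\Omega_2\not\subseteq G^2$. So OSP for $p^2$ gives $\Omega_3\cap G^2=\emptyset$, and the claim follows.

Now take a profile through $h$ in which $m$ has list $p^1$ and is unhappy. If he reports $p^3$ instead, the profile still passes through $h$, and he obtains a school in $G^1$. This contradicts strategy-proofness. ∎

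Given $\sigma\in\{1,2\}$, call an active student *misplaced* if he has type $\sigma$ and is happy, or has type $3-\sigma$ and is unhappy.

We expose the types one at a time while walking down the tree.

- At a node of an outsider or of an already exposed student, follow his list.
- At a node of an unexposed active student whose three lists take the same edge, follow that edge.
- At any other internal node, apply Lemma 4, expose the mover's type, and follow his list.

All three lists of an unexposed student remain consistent with the path, so Lemma 4 applies in the third case. On reaching a leaf, expose the remaining active students in a fixed order. For them, the conclusion of Lemma 4 holds with $a=1$, because the matching is already fixed.

Let $m_j$ be the $j$th exposed student, and let $a_j$ be the type supplied by the lemma. Put $g_j=a_j$ in the "always happy" case and $g_j=3-a_j$ in the "never happy" case. We obtain the following property.

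> **(★)** The triple $(m_j,a_j,g_j)$ is determined by the first $j-1$ exposed types. If $m_j$ has type $a_j$ and $\sigma=g_j$, then $m_j$ is misplaced.

### 2.3 Misplaced students are expensive

The next lemma is a robust, deterministic instance of the strong effect of a small imbalance, which [AKL] studied in random markets.

**Lemma 5.** Let $U$ and $V$ be partitioned into classes $U_i,V_j$ ($i,j\in\mathbb Z_4$), all with sizes in $[0.95k,1.05k]$. Give each pair in $U_i\times V_j$ the level $(j-i)\bmod4$. Members of $U$ prefer lower levels, members of $V$ prefer higher levels, and everyone prefers being matched to being single.

Suppose $|U|\ge|V|+4D$, where $0<D\le k$. Consider a one-to-one matching with $b\le Dk/100$ blocking pairs, counting only pairs in which both members strictly improve in this sense. Then at most $2b/k$ members of $V$ are single or matched at level 0 or 1.

*Proof.* Call these members of $V$ *low*. Let $t_i$ count the members of $U_i$ matched at level 3.

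Some class of $U$, say $U_0$, contains at least $D$ singles. Each member of $V_3$ not matched at level 3 blocks with all of them. Hence
$$t_0\ge |V_3|-b/D\ge0.94k.$$

Suppose $t_i\ge k/2$. Each low member of $V_{i+2}$ blocks, at level 2, with all $t_i$ members of $U_i$ matched at level 3. So $V_{i+2}$ has at most $2b/k\le0.02k$ low members. At most $|U_i|-t_i$ of its members are matched at level 2. The rest are matched at level 3, to members of $U_{i-1}$. Thus
$$t_{i-1}\ge |V_{i+2}|-0.02k-(|U_i|-t_i)\ge t_i-0.12k.$$

Three applications show that every $t_i$ is at least $0.58k$. Therefore every low member of $V$ is in at least $k/2$ blocking pairs. ∎

**Lemma 6.** Suppose each class $A_i$ contains between $k+D$ and $1.05k$ students of type $\sigma$, where $D>0$. Then every matching with $F$ misplaced students satisfies
$$B\ge \frac{k}{900}\min\{D,F\}.$$

*Proof.* We may assume $B\le Dk/900$.

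Call an active student of type $a$ a *stray* if he is seated in $X^{3-a}$. At least $k$ seats of $O$ are not held by active students. By admissibility, a stray blocks with all of them. So there are at most $B/k$ strays.

Fix $a$, and restrict the matching to pairs consisting of a type-$a$ student and a seat of $X^a$. A pair that blocks the restriction also blocks the original matching, unless its seat is held by a stray. Indeed, type-$a$ students prefer $X^a$ to everything else, and any outsider seated there has lower priority than every active student. The restriction therefore has at most
$$B+8k\cdot B/k=9B\le Dk/100$$
blocking pairs.

For $a=\sigma$, apply Lemma 5 with the students as $U$ and the seats as $V$. It shows that at most $18B/k$ students of type $\sigma$ are happy.

For $a=3-\sigma$, each $A_i$ contains between $0.95k$ and $k-D$ students of type $a$. Apply Lemma 5 with $U_j=X^a_j$, and with $V_{i+3}$ the set of type-$a$ students in $A_i$. This replaces each level $\ell$ by $3-\ell$. It shows that at most $18B/k$ students of type $3-\sigma$ are unhappy.

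Hence $F\le36B/k$. ∎

### 2.4 Proof of Proposition 3

**Part 1.** Put $D=\lfloor k/20\rfloor$. For $j=1,\dots,2D$ in turn, give $m_j$ the type $a_j$. Choose $\sigma$ equal to at least $D$ of the values $g_1,\dots,g_{2D}$.

Since $2D\le k-D$, we can complete the assignment so that each class has exactly $k+D$ students of type $\sigma$. By (★), at least $D$ students are misplaced. Lemma 6 gives $B\ge kD/900$.

**Part 2.** This is a two-point testing argument of the kind used for $T^{2/3}$ regret bounds [CLS]. Put $D=k^{2/3}/2$ and $T=\lfloor k^{2/3}/8\rfloor$.

Given $\sigma$, the successive exposed types are independent and identically distributed. The Kullback–Leibler divergence between the two possible laws of one type is
$$\delta\ln\frac{1+\delta}{1-\delta}\le4\delta^2 .$$
By Pinsker's inequality, the two laws of the first $T$ exposed types have total variation distance at most $\sqrt{2\delta^2T}\le1/2$. Therefore $\Pr(g_j=\sigma)\ge1/4$ for every $j\le T$.

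Given $\sigma$ and the earlier types, $m_j$ has type $a_j$ with probability at least $(1-\delta)/2\ge1/4$. Let $F'$ count the misplaced students among $m_1,\dots,m_T$. By (★),
$$\mathbb EF'\ge T/16,\qquad F'\le T\le D.$$

The number of type-$\sigma$ students in a class has mean $k+2D$ and variance at most $k/2$. By Chebyshev's inequality, all four counts lie in $[k+D,k+3D]$ except with probability at most $8k^{-1/3}$. For large $k$, Lemma 6 applies on that event and gives $B\ge kF'/900$. Hence
$$\mathbb EB\ge\frac{kT}{900}\Big(\frac1{16}-8k^{-1/3}\Big)=\Omega(k^{5/3}).\qquad∎$$

### 2.5 The lower bounds in Theorems 1 and 2

The distribution $\mathcal D_k$ does not depend on the mechanism. So a bound in expectation over types extends to randomized mechanisms by averaging, and then holds on at least one profile.

**Theorems 1(a), 1(b) and 2(a).** Use one gadget with $k=\lfloor n/17\rfloor$. Make all lists complete, and let every gadget school rank the active students above all outsiders. For Theorem 1, make each seat a woman and add women until there are $n$. For Theorem 2, make each of the nine blocks a single school. Apply Proposition 3.

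**Several gadgets.** Suppose a market contains $r$ disjoint $k$-gadgets with $k\ge k_0$. Draw their types independently from $\mathcal D_k$, and suppose the outsider lists of each gadget are always admissible. Proposition 3 applies to each gadget after conditioning on the types in the others.

Each student or seat lies in at most $17k$ of the blocking pairs counted in this way. Consequently,
$$\mathbb E\,\mathrm{dp}\ge \frac{c_0}{17}\,r k^{2/3}.\tag{1}$$

**Theorem 2(b).** Take
$$r=\min\{\lfloor d/9\rfloor,\lfloor n/(17k_0)\rfloor\},\qquad k=\lfloor n/(17r)\rfloor .$$
Use nine schools per gadget, each ranking its own gadget's active students first. Then $r=\Theta(d)$, and (1) gives $\Omega(d^{1/3}n^{2/3})$.

**Theorem 1(d).** Fix $\lfloor n/(17k_0)\rfloor$ disjoint candidates for a $k_0$-gadget, with classes and blocks specified in advance. Each candidate meets the priority requirements with a positive probability that does not depend on $n$. These events are independent, since they involve different women. By a Chernoff bound, $\Omega(n)$ candidates are gadgets with probability $1-e^{-\Omega(n)}$.

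Let the lists $p^1_m,p^2_m$ contain only women of $m$'s own gadget. Give empty lists to the men in no gadget. These lists are admissible, so (1) gives $\Omega(n)$. ∎

## 3. Upper bounds

In a *sequential menu mechanism*, each student moves once and reports his list. He receives his favourite acceptable school from a menu determined by earlier reports, or $\varnothing$ if there is none. Such a mechanism is OSP: no report yields anything better than truth-telling, and later moves do not affect his outcome.

Both mechanisms below have this form once their random numbers are drawn in advance. Both learn admission cutoffs [AL] from a random sample, much as prices are learned in online allocation [DH].

### 3.1 Learning cutoffs

We use one standard fact.

**Fact.** Let $\mathcal F$ be a class of $\{0,1\}$-valued functions on a finite set $M$, with VC dimension at most $v$. If $S$ is a uniformly random $s$-subset of $M$, then
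$$\mathbb E\max_{f\in\mathcal F}\big|\operatorname{avg}_S f-\operatorname{avg}_M f\big|=O\big(\sqrt{v/s}\big).$$

For sampling with replacement, this is [V, Theorem 8.3.23]. Hoeffding's comparison inequality [VW, Proposition A.1.9] transfers it to our case: sampling without replacement does not increase the expectation of a convex function of the vector-valued sample sum.

Fix $\rho\in(0,1]$ and an integer $s$ with $\rho d\le s\le n$. A *cutoff vector* specifies an initial segment of each school's priority list. The students in that segment are *eligible* at the school. A school is *selective* if some student acceptable to it is ineligible.

Let $L_m$ be $m$'s list restricted to the schools where he is eligible. Suppose each school is visible independently with probability $\rho$, and let $x_m$ be the law of the first visible entry of $L_m$. Thus
$$x_m(w)=\rho(1-\rho)^{j-1}\quad\text{for the $j$th entry $w$ of $L_m$},\qquad x_m(\varnothing)=(1-\rho)^{|L_m|},$$
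and $x_m$ is zero elsewhere. Put $N_w=\sum_mx_m(w)$, summed over all students, and define the *imbalance*
$$\Delta=\sum_w(N_w-\kappa_w)^++\sum_{w\text{ selective}}(\kappa_w-N_w)^+ .$$

**Lemma 7.** From the lists of a uniformly random set $S$ of $s$ students, one can compute cutoffs such that, on every profile,
$$\mathbb E\Delta=O\Big(n\sqrt{\rho d\ln(2d)/s}\Big).$$

*Proof.* Put $\widehat N_w=(n/s)\sum_{m\in S}x_m(w)$. Start with all acceptable students eligible. While some school has $\widehat N_w>\kappa_w$, make its lowest-priority eligible student ineligible.

Each step lowers $\widehat N_w$ by at most $\rho n/s$, and does not lower any other school's estimate. At termination, $\widehat N_w\le\kappa_w$ for all $w$, and $\widehat N_w\ge\kappa_w-\rho n/s$ for all selective $w$. Therefore
$$\Delta\le\sum_w|N_w-\widehat N_w|+\frac{\rho dn}{s}.\tag{2}$$

Fix a set $V$ of visible schools. Let $\mathcal F_V$ consist of the functions
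$$m\longmapsto \mathbf 1[\text{$L_m$ meets $V$, and its first entry in $V$ belongs to $H$}],$$
over all cutoff vectors and all sets $H$ of schools.

On any $t$ students, each school in $V$ has at most $t+1$ eligibility patterns, and it either belongs to $H$ or does not. So $\mathcal F_V$ has at most $(2t+2)^{|V|}$ patterns on those students. Its VC dimension is therefore $O(|V|\ln(2d))$.

For every cutoff vector simultaneously, splitting the schools by the sign of $N_w-\widehat N_w$ gives
$$\sum_w|N_w-\widehat N_w|\le2n\,\mathbb E_V\max_{f\in\mathcal F_V}\big|\operatorname{avg}_Sf-\operatorname{avg}_Mf\big|,$$
where $M$ is the set of all students. Apply the Fact and use $\mathbb E\sqrt{|V|}\le\sqrt{\rho d}$. The last term of (2) is at most $n\sqrt{\rho d/s}$, because $\rho d\le s$. ∎

Both mechanisms begin by giving the students of $S$ empty menus and computing these cutoffs from their reports. They then serve the other students in uniformly random order, placing them only where they are eligible. This has the following consequence.

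> **(†)** If a student blocks with a seat at a school where he is ineligible, then that school is selective and the seat is vacant.

### 3.2 The upper bounds in Theorem 2

Put
$$\lambda=\min\{d,1+\ln n\},\qquad \rho=1,\qquad s=\lceil\lambda d^{1/3}n^{2/3}\rceil .$$
If $s>n$, the empty matching already satisfies the bound in part (b). Otherwise Lemma 7 applies. Since $\ln(2d)\le\lambda$, it gives $\mathbb E\Delta=O(d^{1/3}n^{2/3})$.

Offer each student outside $S$ all schools where he is eligible and a seat remains. His *target* is the first entry of $L_m$, if there is one. He is *displaced* if his target is full when his turn comes. Let $J$ be the number of displaced students.

At any time, let $Q_w$ count the waiting students with target $w$, and let $v_w$ count the vacant seats at $w$. The potential
$$\sum_w(Q_w-v_w)^+$$
is initially at most $\Delta$, and it never increases. Indeed, a student who gets his target leaves it unchanged. A displaced student lowers one term by 1 and raises at most one other term by at most 1.

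It follows that, at all times, at most $\Delta$ waiting students have a full target. Applying this at the moment each school fills gives $J\le d\Delta$. Also, when $r$ students are waiting, the next is displaced with probability at most $\Delta/r$. Together these give
$$\mathbb E[J\mid S]\le\lambda\Delta .$$

Selective schools end with at most $\Delta+s+J$ vacant seats in total. By (†), every blocking pair contains a sampled student, a displaced student, or one of these seats. Hence
$$\mathbb E\,\mathrm{dp}\le2s+(2\lambda+1)\,\mathbb E\Delta=O(\lambda d^{1/3}n^{2/3}).$$
This proves part (b). For fixed $d$, the inequalities $\mathrm{bp}\le n\cdot\mathrm{dp}\le n^2$ give both upper bounds in part (a). ∎

### 3.3 Proof of Theorem 1(c)

With one seat per school, a small sample says little about first-choice demand. We therefore show each man only a few women, and compensate for departures by making the remaining women more visible. Reweighting combined with negative correlation is an idea from online rounding; see Cohen and Wajc [CW].

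Put
$$\rho=n^{-3/4},\qquad R=n^{1/4},\qquad s=\lceil n^{3/4}\ln n\rceil .$$
Lemma 7 with $d=n$ gives $\mathbb E\Delta=O(n^{3/4})$.

**The mechanism.** Each woman has a weight $Z_w$, initially 1. She is *taken* if $Z_w=0$, *open* if $0<Z_w<R$, and *retired* if $Z_w\ge R$. Serve each man $m\notin S$ as follows.

1. Form a set $V$ containing each woman $w$ independently with probability $\rho Z_w$.
2. Offer $m$ the open women in $V$ at whom he is eligible.
3. From his report, compute for each outcome $o$ the probability $h(o)$, over the draw of $V$, that he would receive $o$.
4. Set the weight of the woman he receives, if any, to 0. Divide every other weight $Z_w$ by $1-h(w)$.

For open women, $h(w)\le\rho R\le1/4$. For all other women, $h(w)=0$. So retired women keep their weights, and always $Z_w\le2R$ and $\rho Z_w\le1/2$. A man's menu does not depend on his own report, so the mechanism is OSP.

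The analysis is conditional on $S$ until its last line.

**Step 1: moments of the weights.** Condition also on the order of service. Given the current weights, the updated weights satisfy $\mathbb E Z'_w=Z_w$. Since at most one woman is taken in a step, for $v\ne w$ we also have
$$\mathbb E[Z'_vZ'_w]=Z_vZ_w\frac{1-h(v)-h(w)}{(1-h(v))(1-h(w))}\le Z_vZ_w .$$
Thus, at every step,
$$\mathbb EZ_w=1,\qquad \mathbb E[Z_vZ_w]\le1\quad(v\neq w).\tag{3}$$
By Markov's inequality for the final weights, the expected number of women who ever retire is at most $n/R=n^{3/4}$.

**Step 2: one man's choice.** Keep the order fixed, and consider the turn of man $m$. Append $\varnothing$ to $L_m$, and put $Z_\varnothing=1$. Define
$$y(o)=Z_o\,x_m(o).$$
Let $g(o)$ be the probability, given the weights, that $o$ is the first entry of $L_m$ in $V\cup\{\varnothing\}$. Unlike $h$, this law allows retired women to be chosen. For $o$ on the list,
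$$g(o)=y(o)\prod_{v\text{ before }o}\frac{1-\rho Z_v}{1-\rho}.$$

Let $P$ be the law of the weight vector $Z$. By (3), both $P(Z)y(o)$ and $P(Z)g(o)$ are probability distributions on pairs $(Z,o)$. The Kullback–Leibler divergence of the first from the second is
$$\sum_o x_m(o)\sum_{v\text{ before }o}\mathbb E\Big[Z_o\ln\frac{1-\rho}{1-\rho Z_v}\Big].$$

We have $-\ln(1-u)\le u+u^2$ on $[0,1/2]$, so the logarithm is at most $-\rho+\rho Z_v(1+2\rho R)$. By (3), each expectation is at most $2\rho^2R$. Under $x_m$, the expected number of entries before $o$ is at most $1/\rho$. The divergence is therefore at most $2\rho R$.

Write $\gamma=\|g-y\|_1$. Pinsker's inequality gives
$$\mathbb E\gamma\le2\sqrt{\rho R}=2n^{-1/4}.\tag{4}$$

Next put $\varphi=\sum_{w\text{ retired}}y(w)$. The law $h$ vanishes on retired women, and $h\ge g$ on all other outcomes. Its total excess over $g$ on those outcomes equals $\sum_{w\text{ retired}}g(w)$. The triangle inequality now gives
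$$\sum_{o\text{ not retired}}|h(o)-y(o)|\le\varphi+\gamma,\qquad \|h-y\|_1\le2\varphi+\gamma.\tag{5}$$

**Step 3: the effect of retirements.** Let $Q_w$ be the sum of $x_m(w)$ over the men still waiting, and put
$$\Psi=\sum_w\big(Z_wQ_w-\mathbf 1[w\text{ is open}]\big)^+ .$$
Initially $\Psi\le\Delta$. Consider one step, given the weights and the man being served. For the moment, treat newly retired women as still open.

The term of an open woman has new expectation
$$(1-h(w))\Big(\frac{Z_wQ_w-y(w)}{1-h(w)}-1\Big)^+=\big(Z_wQ_w-1+h(w)-y(w)\big)^+ .$$
This exceeds her old term by at most $|h(w)-y(w)|$. The terms of previously retired women fall by exactly $\varphi$ in total. The terms of taken women stay 0. By (5), the expected increase of $\Psi$ is at most $\gamma$.

Each new retirement adds at most 1 more. Step 1 and (4) therefore show that, at every step,
$$\mathbb E\Psi\le\Delta+3n^{3/4}.$$

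Now stop conditioning on the order. Given the past, if $r$ men are waiting, the next man is uniform among them. Hence
$$\mathbb E[\varphi\mid\text{past}]=\frac1r\sum_{w\text{ retired}}Z_wQ_w\le\frac{\Psi}{r}.$$
Summing over the steps, and using (4) and (5), we obtain
$$\Gamma:=\sum_{\text{steps}}\mathbb E\|h-y\|_1=O\big((\Delta+n^{3/4})\log n\big).$$

Let $x'_m$ be the law of $m$'s actual outcome. For each fixed order, at $m$'s turn, $\mathbb Ey=x_m$ and $\mathbb Eh$ is the law of his outcome under that order. Convexity of the norm gives
$$\sum_{m\notin S}\|x'_m-x_m\|_1\le\Gamma.\tag{6}$$

**Step 4: counting blocking pairs.** There are three kinds of blocking pair $(m,w)$.

- *The man is sampled.* There are at most $sn$ such pairs.
- *The man is not sampled and is eligible at $w$.* Then $w$ precedes his outcome on $L_m$. Under $x_m$, the expected number of such women is at most $1/\rho$. By (6), the expected total is at most $n/\rho+n\Gamma$.
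- *The man is not sampled and is ineligible at $w$.* By (†), $w$ is selective and unmatched. Each such woman is in at most $n$ blocking pairs. By (6), their expected number is
$$\sum_{w\text{ selective}}\Big(1-\sum_{m\notin S}x'_m(w)\Big)\le\Delta+s+\Gamma .$$

Adding these bounds and averaging over $S$ gives
$$\mathbb E\,\mathrm{bp}\le n\big(2s+1/\rho+\mathbb E\Delta+2\,\mathbb E\Gamma\big)=O(n^{7/4}\log n).\qquad∎$$

## 4. What remains open

Two gaps remain. For randomized mechanisms in one-to-one markets, the optimal exponent for $\mathrm{bp}$ lies between $5/3$ and $7/4$, and I have not determined it. In Theorem 2(b), the bounds differ by a factor of order $\min\{d,\log n\}$, although the lower bound is tight both for fixed $d$ and for $d=\Theta(n)$.

The mechanisms of Section 3 use parts of a student's report that do not affect his own outcome, as the definition of OSP permits. It would be interesting to know what is achievable without such reports.
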